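\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dT}{d^{\mathsf T}}
\newcommand{\pe}{p_{\mathrm{ev}}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Convergences of dissections with prescribed face degrees]{Convergences of dissections with prescribed face degrees: distances, resistances and random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the scaling limits of uniformly random dissections of a polygon with arbitrary prescribed face degrees. The graph distance and the effective resistance converge jointly to two metrics on a vernation tree, which is a space made of loops and branches and coded by a c\`adl\`ag excursion. The simple random walk converges to the associated diffusion. As an application, critical Boltzmann dissections converge to the Brownian tree under a finite variance assumption, where an exponential moment was required so far. We also obtain the limit of the random walk on Boltzmann dissections in every stable domain of attraction, including on uniform triangulations of the polygon. The proof adapts an idea of Khanfir: large faces are read from the jumps of the excursion, and a shuffling invariance forces the small faces to contribute a fixed multiple of its continuous growth.
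\end{abstract}

\maketitle

\section{Introduction and presentation of the results}

\subsection{Background and motivations}

A dissection of a convex polygon is the graph formed by its sides and by a family of non-crossing diagonals. As subsets of the disk, large random dissections converge to laminations: see Aldous~\cite{Ald} and Kortchemski~\cite{Kor14}, and see \cite{BHT} for prescribed degrees. Their intrinsic geometry has been studied for the Boltzmann model, in which a face of degree $k+1$ has weight $\mu_k$ for a critical offspring distribution $\mu$. When $\mu$ is attracted to a stable law of index $\alpha\in(1,2)$, Curien \& Kortchemski~\cite{CK} proved convergence to the stable looptree. When $\mu$ has an exponential moment, Curien, Haas \& Kortchemski~\cite{CHK} proved convergence to the Brownian Continuum Random Tree (CRT), with an explicit constant that depends on the parity of the degrees.

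More is known about looptrees, in which polygons are glued at vertices rather than along edges. Kortchemski \& Richier~\cite{KR} treated the whole Gaussian domain of attraction. Marzouk~\cite{Mar2} found the limits of uniform looptrees with any prescribed cycle lengths; see also Blanc-Renaudie~\cite{BR}. Khanfir~\cite{Kha} built a general coding of the limit spaces, which he called vernation trees, and proved an invariance principle for exchangeable trees of negligible height. A dissection differs from a looptree by an error of the order of the height of its dual tree, so these results transfer when that height is negligible. They do not transfer otherwise, because the error is then as large as the diameter. To our knowledge, this leaves open both the Boltzmann model with only a finite variance and the model with prescribed degrees.

There is a similar gap for random walks. Scaling limits are known on trees~\cite{Cro08}, on stable looptrees~\cite{Arc}, and on some decorated trees~\cite{AC}. These graphs have many cut vertices, across which resistances add up. A dissection has none, and current flows through every part of it that borders a path. We know of no scaling limit for the walk on a random dissection, even on the uniform triangulation of a polygon.

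We solve both problems for all degree sequences. Our guide is the following principle of \cite{Kha}. The jumps of the coding excursion describe the loops of the limit. Small jumps merge into continuous growth, and the excursion alone does not say how much distance they carry. This amount becomes determined when the model is invariant under shuffling. In \cite{Kha}, shuffling moves subtrees around each loop. Here we also shuffle whole faces, with everything attached to them, along an ancestral line. This allows us to treat metrics that are not sums of contributions of individual faces.

\subsection{Description of the dissections and of their limits}\label{sec:desc}

Let $k_1\ge\dots\ge k_N\ge2$ be integers, let $k_i=0$ for $i>N$, and set
\[
n=\sum_ik_i,\qquad \lambda=n-N+1,\qquad \sigma^2=\sum_ik_i(k_i-1).
\]
Let $D_n$ be uniform among the dissections of a polygon with $\lambda+1$ sides whose inner faces have degrees $k_1+1,\dots,k_N+1$. It has $n+1$ edges. One side is fixed as the root. We write $d$ for the graph distance and $R$ for the effective resistance with unit conductances. The letter $\delta$ stands for either of them.

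We consider a sequence of such lists along which $n\to\infty$, and we mostly leave the dependence on the list implicit. We assume that
\begin{equation}\label{H}
\frac{k_i}{\sigma}\to\theta_i\ \ (i\ge1),\qquad \frac n{\sigma^2}\to\nu,\qquad \frac\lambda n\to p_0,\qquad\frac{\#\{i:k_i=k\}}{n}\to p_k\ \ (k\ge1).
\end{equation}
All these ratios are bounded, so \emph{every sequence of lists has a subsequence that satisfies \eqref{H}}. We set $\theta_0^2=1-\sum_{i\geq1}\theta_i^2$. The sequence $p$ is a probability distribution with $p_1=0$ and with mean at most $1$.

The \emph{dual tree} $\tau$ is the plane tree whose vertices are the edges of $D_n$. Its root is the root side. The children of an edge $e$ are the other sides of the face that lies beyond $e$ when seen from the root. Thus $\tau$ is a uniform plane tree with $\lambda$ leaves and with internal vertices of outdegrees $k_1,\dots,k_N$. Let $e_0,\dots,e_n$ be its vertices in depth-first order, let $k(e)$ be the number of children of $e$, and set
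\[
F(x)=1+\sum_{i\le x}k(e_i)-x,\qquad X_n(t)=\un_{[0,1]}(t)\,\sigma^{-1}F\big((n+1)t\big).
\]
We orient each edge from left to right and we write $y(e)$ for its right end. For $s,t\in[0,1]$, we set
\[
\delta_n(s,t)=\sigma^{-1}\delta\big(y(e_{\lfloor(n+1)s\rfloor\wedge n}),\,y(e_{\lfloor(n+1)t\rfloor\wedge n})\big).
\]

We now recall the coding of \cite{Kha}, also found by Marzouk~\cite{Mar2}. An \emph{excursion} is a nonnegative c\`adl\`ag function $f$ on $[-1,1]$ that has no negative jump and vanishes on $[-1,0)\cup\{1\}$. Excursions carry the Skorokhod topology of $[-1,1]$. We write $\Delta_r=f(r)-f(r-)$ and $x_r^t=\un_{\{r\le t\}}(\inf_{[r,t]}f-f(r-))^+$, and
\[
Jf(t)=\sum_rx_r^t,\qquad J^\eps f(t)=\sum_{r:\Delta_r\ge\eps}x_r^t.
\]
Let $\varphi_d(A,B)=\min(A,B)$ and $\varphi_R(A,B)=AB/(A+B)$, with $0/0=0$. For $s\le t$, we set
\begin{align*}
\dT_f(s,t)&=f(s)+f(t)-2\inf_{[s,t]}f-\sum_r|x_r^s-x_r^t|,\\
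L^\delta_f(s,t)&=\sum_r\varphi_\delta\big(|x_r^s-x_r^t|,\ \Delta_r-|x_r^s-x_r^t|\big).
\end{align*}
Each term of $L^\delta_f$ is the distance, or the resistance, between two points of a circle of length $\Delta_r$. The function $L^d_f$ is the looptree pseudo-distance of \cite{CK}, and $L^R_f$ was introduced by Archer~\cite{Arc}. We use three facts from \cite[Theorem 1.3, Propositions 2.4, 2.7 and 3.5]{Kha}.
\begin{enumerate}
\item[(K1)] The functions $\dT_f$ and $L^d_f$ are continuous pseudo-distances. Hence so is $L^R_f$, because $\frac12L^d_f\le L^R_f\le L^d_f$.
\item[(K2)] If $Jf=f$, then $\dT_f=0$.
\item[(K3)] It holds that $\|Jf-J^\eps f\|_\infty\to0$ as $\eps\to0$.
\end{enumerate}
The \emph{vernation tree} $\mathscr V_f$ is the quotient of $[0,1]$ by the zero set of $\dT_f+L^d_f$. It is rooted at the class of $0$ and it carries the image of the Lebesgue measure.

Finally, let $B(t)=\theta_0\beta(t)+\sum_{i\ge1}\theta_i(\un_{\{U_i\le t\}}-t)$, where $\beta$ is a Brownian bridge and the $U_i$ are uniform on $[0,1]$, all independent. Almost surely there is a unique time $\rho$ with $B(\rho-)=\inf B$ \cite{Kni}. Let $X$ be the excursion given by $X(t)=B(\rho+t\bmod1)-B(\rho-)$ on $[0,1)$. The cycle lemma and \cite[Theorem 16.23]{Kal} yield the classical convergence
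\begin{equation}\label{Xn}
X_n\xrightarrow{\ d\ }X;
\end{equation}
see \cite[Section 6]{Mar2}. The jump sizes of $X$ are the positive $\theta_i$, $i\geq 1$.

\subsection{Joint limit of the distance and of the resistance}

We need a few constants. For a finite plane tree $t$, let $w_d(t)=1$. Let $w_R(t)=1$ if $t$ has one vertex, and otherwise let $w_R(t)=S/(1+S)$, where $S$ is the sum of $w_R$ over the subtrees of the children of the root. Thus $w_\delta(t)\in(0,1]$ is the value of $\delta$ between the ends of the root side in the dissection with dual tree $t$. Let $\mathrm{GW}$ be a Galton--Watson tree with offspring distribution $p$, which is a.s.\ finite, and set
\[
m_\delta=\E[w_\delta(\mathrm{GW})],\qquad\gamma_\delta=\int_0^1\varphi_\delta(u,1-u)\,\mathrm du .
\]
So $m_d=1$, $\gamma_d=1/4$ and $\gamma_R=1/6$. When $\nu>0$, we show in Section~\ref{sec:speed} that $p$ is critical, that its variance $\Sigma^2$ satisfies $0<\nu\Sigma^2\le\theta_0^2$, and that $\delta$ grows at a speed $v_\delta\in(0,\infty)$ along the spine of the size-biased dissection. We set
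\begin{equation}\label{b}
b_\delta=2\gamma_\delta m_\delta+\frac{2\nu}{\theta_0^2}\big(v_\delta-\gamma_\delta m_\delta\Sigma^2\big)\quad\text{if }\nu>0,\qquad b_\delta=2\gamma_\delta m_\delta\quad\text{if }\nu=0.
\end{equation}
This number is positive. With $\pe=p_0+p_2+p_4+\cdots$, Lemma~\ref{speed} gives, when $\nu>0$,
\[
b_d=\frac12+\frac{\nu}{2\theta_0^2}\cdot\frac{p_0\,\pe}{2\pe-p_0}.
\]

\begin{theorem}\label{main}
Assume \eqref{H}, and set $d_\infty=L^d_X+b_d\,\dT_X$ and $R_\infty=m_RL^R_X+b_R\,\dT_X$. Then
\[
(X_n,d_n,R_n)\xrightarrow{\ d\ }(X,d_\infty,R_\infty),
\]
for the Skorokhod topology in the first coordinate and the uniform topology in the other two. Consequently, $(D_n,\sigma^{-1}d)$ and $(D_n,\sigma^{-1}R)$ converge jointly in distribution to $(\mathscr V_X,d_\infty)$ and $(\mathscr V_X,R_\infty)$ for the pointed Gromov--Hausdorff--Prokhorov (GHP) topology. Here $D_n$ is pointed at $y(e_0)$, and it carries either the uniform or the degree-biased probability measure on its vertices.
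\end{theorem}

The theorem describes every subsequential limit of every sequence of lists. The limit is a multiple of the CRT when $k_1=o(\sigma)$, and otherwise it contains a circle. When $\nu=0$, the statement about $d$ can also be deduced from \cite{Kha} or \cite{Mar2} together with the height bound of \cite{AD}. As far as we know, the statement about $d$ for $\nu>0$ and the statement about $R$ in all regimes are new.

The two metrics behave differently. The parts grafted on a macroscopic face never shorten it, but they divert current. This is why the law $p$ of the microscopic degrees enters the resistance of the macroscopic loops through $m_R$. We have no closed formula for $m_R$ or $v_R$ in general.

\subsection{Outline and probabilistic applications}

Section~\ref{sec:coding} proves tightness and shows that both metrics are additive across diagonals up to a bounded error. Section~\ref{sec:shuffle} uses shuffling to estimate them along a random ancestral line. Section~\ref{sec:limit} proves Theorem~\ref{main}. Section~\ref{sec:app} contains the proofs of the two applications below. The first concerns the simple random walk $(Y^n_j)_{j\geq0}$ on $D_n$, started at $y(e_0)$.

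\begin{theorem}\label{walk}
Assume \eqref{H}. Almost surely, $R_\infty$ is a resistance metric on $\mathscr V_X$. Let $Y$ be the Markov process associated with $R_\infty$ and with the measure of $\mathscr V_X$, started at the root. One can couple the $D_n$ and $X$ so that the following holds almost surely. The spaces $(D_n,\sigma^{-1}R)$ converge to $(\mathscr V_X,R_\infty)$ inside a common compact metric space, and in this space the law of $(Y^n_{\lfloor2n\sigma t\rfloor})_{t\ge0}$ converges weakly to the law of $Y$, for the topology of locally uniform convergence.
\end{theorem}

For the second application, let $\mu$ be a probability distribution on $\{0,2,3,\dots\}$ with mean $1$, in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Let $D^\mu_\lambda$ be a dissection of the polygon with $\lambda+1$ sides, chosen with probability proportional to $\prod_f\mu_{\deg(f)-1}$, for those $\lambda$ for which this makes sense. Its dual tree is a Galton--Watson tree conditioned to have $\lambda$ leaves \cite{Kor14}. By \cite{Kor12}, there are constants $a_\lambda$ such that $a_\lambda^{-1}F((n+1)\,\cdot)$ converges in distribution to the normalized $\alpha$-stable excursion $X^{(\alpha)}$. We take $X^{(2)}$ to be the standard Brownian excursion $\mathbf e$, so that $\dT_{\mathbf e}$ is the metric of the CRT. If $\mu$ has a finite variance $\Sigma^2$, one may take $a_\lambda=\Sigma\sqrt{\lambda/\mu_0}$.

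\begin{corollary}\label{boltz}
Compute $m_\delta$ and $v_\delta$ with $p=\mu$. On $D^\mu_\lambda$, the pair $(a_\lambda^{-1}d,a_\lambda^{-1}R)$ converges in distribution, in the senses of Theorem~\ref{main}, to
\begin{enumerate}
\item[$(i)$] $\big(2v_d\Sigma^{-2}\dT_{\mathbf e},\ 2v_R\Sigma^{-2}\dT_{\mathbf e}\big)$ if $\mu$ has a finite variance $\Sigma^2$;
\item[$(ii)$] $\big(\frac12\dT_{\mathbf e},\ \frac13m_R\dT_{\mathbf e}\big)$ if $\alpha=2$ and $\mu$ has an infinite variance;
\item[$(iii)$] $\big(L^d_{X^{(\alpha)}},\ m_RL^R_{X^{(\alpha)}}\big)$ if $\alpha<2$.
\end{enumerate}
In each case, the conclusion of Theorem~\ref{walk} holds at the time scale $2\lambda a_\lambda/\mu_0$.
\end{corollary}

The first coordinate of $(i)$ is the theorem of \cite{CHK} without its exponential moment. The first coordinate of $(iii)$ is due to \cite{CK}, and that of $(ii)$ can be deduced from \cite{KR}. Up to a linear time change, the limit of the walk is Brownian motion on the CRT in $(i)$ and $(ii)$, and it is Archer's Brownian motion on the stable looptree in $(iii)$.

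\section{Distance and resistance on a dissection coded by an excursion}\label{sec:coding}

From now on we fix $\delta\in\{d,R\}$, and we drop it from $\varphi$, $w$, $m$, $\gamma$, $v$, $b$ and $L$. The function $\varphi$ is symmetric, homogeneous of degree one, and $1$-Lipschitz in each variable, and $0\le\varphi(A,B)\le\min(A,B)$. We write $Z_n=O_\P(z_n)$ when $Z_n/z_n$ is tight, and $Z_n=o_\P(z_n)$ when it tends to $0$ in probability.

\subsection{The coding and tightness}

If $a$ is a strict ancestor of $e$ in $\tau$, let $r(a,e)$ be the number of children of $a$ to the right of the one that leads to $e$. Set $W(e)=\sum_ar(a,e)$. The sequence $W_i=W(e_i)$ is the {\L}ukasiewicz walk of $\tau$, and $F(i-)=1+W_i$ for $1\le i\le n$. Let $e_i$ be a leaf, and let $t=i/(n+1)$ and $t'=j/(n+1)$. Then the excursion $X_n$ satisfies
\begin{equation}\label{dict}
\sigma\Delta_{t'}=k(e_j)+\un_{\{j=0\}},\qquad
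\sigma x_{t'}^t=\begin{cases}r(e_j,e_i)+\un_{\{j=0\}}&\text{if $e_j$ is a strict ancestor of $e_i$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Moreover, $X_n$ has finitely many jumps and decreases between them. Hence $JX_n=X_n$ by \cite[Lemma 3.1]{Kha}, and $\dT_{X_n}=0$ by (K2).

\begin{lemma}\label{tight}
The sequence $(\delta_n)$ is tight for the uniform topology, and its limit points are continuous.
\end{lemma}

\begin{proof}
Since $R\le d$, it is enough to control the modulus of continuity of $d_n$. The children of an edge $a$ form a path that ends at $y(a)$. So $d(y(e),y(a))\le W(e)-W(a)$ whenever $a$ is an ancestor of $e$. Similarly, $d(y(u),y(u'))\le W(u)-W(u')$ whenever $u'$ is a sibling to the right of $u$. Cutting at the last common ancestor, we obtain for $i\le i'$ that
\begin{equation}\label{cactus}
d\big(y(e_i),y(e_{i'})\big)\le W_i+W_{i'}-2\min_{i\le j\le i'}W_j .
\end{equation}
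This is the analogue of the bound used for looptrees in \cite{Kha,Mar2}. Also, $e_i$ and $e_{i+1}$ share a vertex, so $d(y(e_i),y(e_{i+1}))\le2$.

Let $\eta>0$. By \eqref{Xn}, there is $\zeta>0$ such that, with probability at least $1-\eta$, one can cut $[-1,1)$ into intervals $[t_j,t_{j+1})$ of length more than $\zeta$ on which $X_n$ oscillates by at most $\eta$. Note that $W_i=F(i-1)-2$ for $i\ge1$. Group the indices $i\geq1$ according to the interval that contains $(i-1)/(n+1)$. By \eqref{cactus}, each group has diameter at most $2\eta\sigma$. Two indices that differ by at most $\zeta n$ lie in the same group or in consecutive groups, the index $0$ being adjacent to the first one. They are therefore at distance at most $4\eta\sigma+4$.
\end{proof}

\subsection{Almost additivity across diagonals}

For two edges $e,e'$ of a dissection, let $\delta(e,e')$ be the distance or the resistance between them after each of them has been contracted to a point. It is $0$ if they share a vertex. What lies beyond $e$ or beyond $e'$ then hangs from a single point. So $\delta(e,e')$ depends only on the part of the dissection between $e$ and $e'$.

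\begin{lemma}\label{add}
The following holds in any dissection.
\begin{enumerate}
\item[$(i)$] If $x$ is an end of $e$ and $x'$ is an end of $e'$, then $0\le\delta(x,x')-\delta(e,e')\le2$.
\item[$(ii)$] If a diagonal $c$ separates $e$ from $e'$, then $0\le\delta(e,e')-\delta(e,c)-\delta(c,e')\le1$.
\item[$(iii)$] Let $e,e'$ be two sides of a face. Give each other side $c$ the weight $w$ of the part that $c$ cuts off from this face. Let $A$ and $B$ be the total weights of the two arcs between $e$ and $e'$. Then $\delta(e,e')=\varphi(A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Contracting an edge can only decrease $\delta$, and contracting $c$ turns it into a cut vertex. This gives the lower bounds in $(i)$ and $(ii)$. For $\delta=d$, the upper bounds follow by concatenating geodesics and crossing $e$, $e'$ or $c$ if needed.

For $\delta=R$, we use Thomson's principle \cite[Chapter 2]{LP}. The unit current flow from $e$ to $c$ uses only edges that lie strictly between them. It brings amounts $z$ and $1-z$ to the two ends of $c$, with $z\in[0,1]$. If $e$ and $c$ meet, we take instead the zero flow, with the unit amount at their common vertex. Likewise, the flow from $c$ to $e'$ takes amounts $z'$ and $1-z'$ from the ends of $c$. Sending $z-z'$ along $c$ joins them into a unit flow from $e$ to $e'$. The three flows use disjoint sets of edges, so the energy is at most $R(e,c)+R(c,e')+1$. This proves $(ii)$. The same correction along $e$ and $e'$ proves $(i)$.

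Point $(iii)$ is clear for $d$, and it follows from the series and parallel laws for $R$.
\end{proof}

\subsection{Speeds along the size-biased dissection}\label{sec:speed}

In this subsection we assume $\nu>0$. Since $\sum_{i:k_i>K}k_i\le\sigma^2/K$, the law $p$ has mean $1$. Its variance is then $\Sigma^2=\sum_kk(k-1)p_k\ge1$, and Fatou's lemma gives $\nu\Sigma^2+\sum_{i\ge1}\theta_i^2\le1$. Thus $0<\nu\Sigma^2\le\theta_0^2$.

A \emph{decorated face} consists of an integer $\xi\ge2$, a rank in $\{1,\dots,\xi\}$, and a plane tree for each of the $\xi-1$ other ranks. We write $l$ and $r$ for the numbers of ranks to the left and to the right of the chosen one. We write $A$ and $B$ for the total weights $w$ of the corresponding trees.

Take i.i.d.\ decorated faces in which $\P(\xi=k)=kp_k$, the rank is uniform, and the trees are independent copies of $\mathrm{GW}$. Note that $\E[\xi-1]=\Sigma^2$. Glue each face on the chosen side of the previous one, and call $\bar u_0,\bar u_1,\dots$ the successive gluing edges. By Lemma~\ref{add}, the sequence $\E[\delta(\bar u_0,\bar u_h)]$ is superadditive and is at most $h\E[\xi]$. So
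\[
v=\lim_{h\to\infty}\frac1h\,\E\big[\delta(\bar u_0,\bar u_h)\big]
\]
exists and is finite. It is positive, because $\bar u_0$ and $\bar u_2$ are disjoint when $l_1\ge1$ and $r_2\ge1$.

The next computation is that of \cite{CHK}. We repeat it to show that it needs only a finite variance.

\begin{lemma}\label{speed}
It holds that $4v_d=\Sigma^2+p_0\pe/(2\pe-p_0)$.
\end{lemma}

\begin{proof}
Let $z,z'$ be the distances from $\bar u_0$ to the left and right ends of $\bar u_h$, so that $|z-z'|\le1$. The next face replaces $\min(z,z')$ with $\min(z+l,z'+r)$. The two new distances are equal if and only if $z+l=z'+r$. Each pair $(l,r)$ has probability $p_{l+r+1}$.

If $z=z'$, equality persists with probability $1-\pe$, and the mean increment of the minimum is $\sum_{k\ge2}p_k\lfloor(k-1)^2/4\rfloor=(\Sigma^2-\pe)/4$. If $z\ne z'$, equality occurs with probability $\pe-p_0$, and the mean increment is $\sum_{k\ge2}p_k\lfloor k^2/4\rfloor=(\Sigma^2+\pe)/4$. The unique stationary law of this two-state chain gives mass $\pe/(2\pe-p_0)$ to the state $z\ne z'$. Averaging the increments gives the result.
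\end{proof}

\section{Shuffling along an ancestral line}\label{sec:shuffle}

\subsection{Law of the spine}

Label the faces by $1,\dots,N$, uniformly among the labellings in which face $i$ has degree $k_i+1$. A \emph{slot} is a pair $(i,j)$ with $1\le j\le k_i$, and we say that it belongs to face $i$. There are $n$ slots.

Let $U$ be a uniform leaf of $\tau$ and let $u_0,\dots,u_H=U$ be its ancestral line, which we call the \emph{spine}. The step from $u_{h-1}$ to $u_h$ determines a slot and a decorated face, with parameters $\xi_h,l_h,r_h,A_h,B_h$. Let $\cS$ be the set of the labels of the faces on the spine. There are $M=\sum_{h\le H}(\xi_h-1)$ trees grafted on the spine. We list them face by face, and from left to right within each face.

The first part of the next lemma is a version of the birthday description of random trees \cite{CP,FF}. A related spinal decomposition appears in \cite{Mar1}. The second part is our shuffling invariance.

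\begin{lemma}\label{spine}
Let $(S_1,\dots,S_n)$ be a uniform ordering of the slots, and let $H'$ be the largest $h$ such that $S_1,\dots,S_h$ belong to distinct faces. The sequence of the slots of the spine has the law of $(S_1,\dots,S_{H'})$.

Given $\cS$, the order of the faces on the spine, their ranks, and the list of the grafted trees are independent and uniform. In particular, given $\cS$, the decorated faces are exchangeable, and so are the grafted trees.
\end{lemma}

\begin{proof}
By the cycle lemma, the number of forests with $M$ ordered trees, $V$ vertices, $\Lambda$ leaves, and given labelled internal vertices of given outdegrees is
\begin{equation}\label{count}
M\,(V-1)!\,/\,\Lambda!\,.
\end{equation}
So there are $n!/(\lambda-1)!$ labelled trees with a marked leaf, and they are equally likely. Fix a sequence of $h$ slots from distinct faces. The marked trees with this spine correspond to the forests with $V=n-h$ and $\Lambda=\lambda-1$. Their total probability is
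\[
\frac{M\,(n-h-1)!}{n!}=\frac{(n-h)!}{n!}\cdot\frac{M}{n-h}.
\]
This is the probability that $(S_1,\dots,S_h)$ is the given sequence and that $S_{h+1}$ belongs to one of its faces. The second assertion holds because the set of possible forests depends only on $\cS$.
\end{proof}

We will use the following maximal inequality. Let $g$ be a function on the slots, and let $\langle g\rangle$ be its average. The process $(n-h)^{-1}\sum_{i\le h}(g(S_i)-\langle g\rangle)$ is a martingale. So Doob's inequality gives, for $h_0\le n/2$,
\begin{equation}\label{doob}
\E\Big[\max_{h\le h_0}\Big(\sum_{i\le h}g(S_i)-h\langle g\rangle\Big)^2\Big]\le16\,h_0\langle g^2\rangle.
\end{equation}

\begin{lemma}\label{local}
\begin{enumerate}
\item[$(i)$] We have $H=O_\P(\sqrt n)$ and $H\le M=O_\P(\sigma)$, and $M\to\infty$ in probability.
\item[$(ii)$] For fixed $j$, the conditional law given $\cS$ of the first $j$ grafted trees converges in total variation, in probability, to the law of $j$ independent copies of $\mathrm{GW}$.
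\item[$(iii)$] If $\nu>0$, then $H\to\infty$ in probability, and the empirical distribution of $\xi_1,\dots,\xi_H$ converges in probability to $(kp_k)_{k\ge2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ After $h$ slots from distinct faces, at least $h$ of the remaining slots belong to these faces. So $\P(H>h)\le\prod_{j\le h}(1-j/n)\le e^{-h^2/2n}$. Next, $\sum_hr_h=W(U)=O_\P(\sigma)$ by \eqref{Xn}, and $\sum_hl_h$ has the same law. Thus $M=O_\P(\sigma)$. Finally, $H\le M$ is clear, and Lemma~\ref{spine} gives $\P(M\le K)\le K^2/(n-K)$.

$(ii)$ Fix $j$ plane trees with $q$ vertices in total, of which $q_k$ have $k$ children. Let $N_k$ be the number of vertices with $k$ children in the grafted forest. When $M>j$ and $n-H>q$, formula \eqref{count} shows that the first $j$ trees are the given ones with conditional probability
\[
\frac{M-j}{M}\cdot\frac{\prod_{k\ge0}(N_k)_{q_k}}{(n-H-1)_q},
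\]
where $(x)_q$ is the falling factorial. By $(i)$ and \eqref{H}, this tends in probability to $\prod_kp_k^{q_k}$. These limits add up to $1$ because $\mathrm{GW}$ is a.s.\ finite, which gives convergence in total variation.

$(iii)$ Two given terms of $(S_i)$ belong to the same face with probability $\sigma^2/(n(n-1))$. So $\P(H\le h)\le h^2\sigma^2/(n(n-1))$, and $\sqrt n/H$ is tight. It remains to apply \eqref{doob} to $g(i,j)=\un_{\{k_i=k\}}$, with $h_0$ a large multiple of $\sqrt n$.
\end{proof}

Let $w_1,\dots,w_M$ be the weights of the grafted trees. Set $\kappa_n=\big|\E[(w_1-m)(w_2-m)\mid\cS]\big|^{1/2}$, with $\kappa_n=1$ if $M=1$. By Lemma~\ref{local}, $\kappa_n\to0$ in probability. If a set $I$ of indices is determined by the slots of the spine, then exchangeability and a second moment computation yield
\begin{equation}\label{weights}
\E\Big[\Big|\sum_{j\in I}(w_j-m)\Big|\ \Big|\ \text{slots of the spine}\Big]\le\sqrt{\#I}+\kappa_n\#I .
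\end{equation}
Cut $\{1,\dots,M\}$ into $Q$ intervals of length at most $\lceil M/Q\rceil$, and apply \eqref{weights} to each of them. Any interval is a union of some of them and of at most $2\lceil M/Q\rceil$ other indices. Letting $n\to\infty$ and then $Q\to\infty$, we get
\begin{equation}\label{intervals}
\max_{I\text{ interval}}\Big|\sum_{j\in I}(w_j-m)\Big|=o_\P(\sigma).
\end{equation}

\subsection{Contribution of the small faces}

From now on, $\eps>0$ is never one of the $\theta_i$. A face with $k$ children is \emph{big} if $k\ge\eps\sigma$, and \emph{small} otherwise. The number of big faces is at most $2/\eps^2$. The next result is the heart of the proof. It says that each big face counts as a loop, and that the small faces together count as $b$ times their contribution to the excursion.

\begin{proposition}\label{key}
For $0\le h\le H$, let
\[
\Psi_h=m\sum_{i\le h,\ \xi_i\ge\eps\sigma}\varphi(l_i,r_i)+b\sum_{i\le h,\ \xi_i<\eps\sigma}r_i .
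\]
Then for all $\eta>0$,
\[
\lim_{\eps\to0}\ \limsup_{n\to\infty}\ \P\Big(\max_{h\le H}\big|\delta(u_0,u_h)-\Psi_h\big|>\eta\sigma\Big)=0.
\]
\end{proposition}

\begin{proof}
We introduce two integers $K$ and $Q$. We call a quantity \emph{negligible} if its ratio to $\sigma$ tends to $0$ in probability when we let successively $n\to\infty$, $\eps\to0$, $Q\to\infty$ and $K\to\infty$. Set $\chi=v-\gamma m\Sigma^2$ if $\nu>0$, and $\chi=0$ otherwise. Write $\varphi_i=\varphi(A_i,B_i)$. For $h\le h'$, set
\[
Z(h,h')=\delta(u_h,u_{h'})-\sum_{h<i\le h'}\varphi_i+\sum_{h<i\le h',\ \xi_i\le K}(\varphi_i-2\gamma mr_i).
\]
This is a function of the decorated faces with indices in $(h,h']$. By Lemma~\ref{add} $(ii)$ and $(iii)$, for $h\le h'\le h''$,
\begin{equation}\label{Z}
|Z(h,h')|\le(K+1)(h'-h),\qquad0\le Z(h,h'')-Z(h,h')-Z(h',h'')\le1 .
\end{equation}
As soon as $\eps\sigma>K$, we have $\delta(u_0,u_h)-\Psi_h=E^1_h+E^2_h+E^3_h+E^4_h$, where
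\begin{align*}
E^1_h&=\sum_{i\le h,\ \xi_i>K}\big(\varphi_i-m\varphi(l_i,r_i)\big),&
E^2_h&=m\sum_{i\le h,\ K<\xi_i<\eps\sigma}\big(\varphi(l_i,r_i)-2\gamma r_i\big),\\
E^3_h&=Z(0,h)-\chi h,&
E^4_h&=\chi h-(b-2\gamma m)\sum_{i\le h,\ \xi_i<\eps\sigma}r_i .
\end{align*}
We show that each of the four maxima $\max_{h\le H}|E^j_h|$ is negligible.

\medskip\noindent\emph{Shuffling the grafted trees.} Since $\varphi$ is homogeneous and Lipschitz, we have
\[
|\varphi_i-m\varphi(l_i,r_i)|\le|A_i-ml_i|+|B_i-mr_i|.
\]
If $\xi_i>K$, then $\sqrt{l_i}+\sqrt{r_i}\le2(\xi_i-1)/\sqrt K$. So by \eqref{weights}, the conditional expectation of $\max_h|E^1_h|$ given the slots of the spine is at most $(2K^{-1/2}+\kappa_n)M$. This is negligible by Lemma~\ref{local} $(i)$.

\medskip\noindent\emph{Shuffling the ranks.} Condition on the ordered list of the faces of the spine. The variables $\varphi(l_i,r_i)-2\gamma r_i$ are then independent, and they are bounded in absolute value by $\xi_i-1$. We can write $l_i=\lfloor\xi_iV\rfloor$ with $V$ uniform on $[0,1)$, and then $|l_i-(\xi_i-1)V|\le1$. The function $x\mapsto\varphi(x,\xi_i-1-x)$ is $1$-Lipschitz, so the mean of $\varphi(l_i,r_i)$ is within $1$ of $\gamma(\xi_i-1)$. The mean of $2\gamma r_i$ is exactly $\gamma(\xi_i-1)$.

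At most $M/K$ faces of the spine have $\xi_i>K$. Hence the absolute values of the means of the terms of $E^2_H$ add up to at most $M/K$, and their variances add up to at most $\eps\sigma M$. Kolmogorov's maximal inequality shows that $\max_h|E^2_h|$ is negligible.

\medskip
If $\nu=0$, then $E^4_h=0$, and $|E^3_h|\le(K+1)H=O_\P(\sqrt n)=o_\P(\sigma)$. The proof is then complete, so we now assume $\nu>0$.

\medskip\noindent\emph{Shuffling the faces.} Let $\bar Z$ be defined as $Z$, but from the i.i.d.\ decorated faces of Section~\ref{sec:speed}, and let $z_Q=\E[\bar Z(0,Q)]$. We have
\[
\frac{z_Q}Q=\frac{\E[\delta(\bar u_0,\bar u_Q)]}Q-\E\big[\varphi(A,B)\un_{\{\xi>K\}}\big]-\gamma m\,\E\big[(\xi-1)\un_{\{\xi\le K\}}\big].
\]
Since $\varphi(A,B)\le\xi$ and $\E[\xi]<\infty$, this tends to $\chi$ as $Q\to\infty$ and then $K\to\infty$.

For $j\le H/Q$, let $\zeta_j=Z((j-1)Q,jQ)-z_Q$. These variables are bounded by $2(K+1)Q$, and they are exchangeable given $\cS$ by Lemma~\ref{spine}. Given $\cS$, the first $2Q$ faces are drawn without replacement from $\cS$, and their ranks are uniform. So by Lemma~\ref{local} $(ii)$ and $(iii)$, the conditional law of the first $2Q$ decorated faces converges in total variation, in probability, to the i.i.d.\ law. Hence $\E[\zeta_1\zeta_2\mid\cS]\to0$ in probability. A conditional second moment bound gives $\sum_{j\le tH/Q}\zeta_j=o_\P(H)$ for each fixed $t\in[0,1]$. This holds uniformly in $t$ because the $\zeta_j$ are bounded.

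By \eqref{Z}, $Z(0,h)$ is within $h/Q+(K+1)Q$ of $\sum_{j\le h/Q}(\zeta_j+z_Q)$. Therefore,
\[
\max_{h\le H}|E^3_h|\le\Big(\frac1Q+\Big|\frac{z_Q}Q-\chi\Big|\Big)H+o_\P(H).
\]
This is negligible because $H=O_\P(\sigma)$.

\medskip\noindent\emph{From the number of faces to the growth of the excursion.} Let $g(i,j)=(k_i-j)\un_{\{k_i<\eps\sigma\}}$. Its value at the $h$-th slot of the spine is $r_h\un_{\{\xi_h<\eps\sigma\}}$. By \eqref{H},
\[
\langle g\rangle=\frac1{2n}\sum_{i:k_i<\eps\sigma}k_i(k_i-1)\ \longrightarrow\ \frac1{2\nu}\Big(\theta_0^2+\sum_{i\geq1:\,\theta_i<\eps}\theta_i^2\Big),\qquad\langle g^2\rangle\le\frac{\eps\sigma^3}{n}.
\]
Apply \eqref{doob} with $h_0$ a large multiple of $\sqrt n$, and recall that $\sigma$ and $\sqrt n$ have the same order. We find that
\[
\max_{h\le H}\Big|\sum_{i\le h,\ \xi_i<\eps\sigma}r_i-\frac{\theta_0^2}{2\nu}\,h\Big|
\]
is negligible. By \eqref{b}, we have $(b-2\gamma m)\theta_0^2/(2\nu)=\chi$. So $\max_h|E^4_h|$ is negligible.
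\end{proof}

\section{Limit theorem}\label{sec:limit}

Here we prove Theorem~\ref{main}. For an excursion $f$, let $L^\eps_f$ and $T^\eps_f$ be defined as $L_f$ and $\dT_f$, but with the sums restricted to the times $r$ such that $\Delta_r\ge\eps$. Since $\varphi(A,B)\le A$ and $|x_r^s-x_r^t|\le x_r^s+x_r^t$, fact (K3) yields
\begin{equation}\label{trunc}
\|L_f-L^\eps_f\|_\infty+\|\dT_f-T^\eps_f\|_\infty\le4\|Jf-J^\eps f\|_\infty\xrightarrow[\eps\to0]{}0.
\end{equation}
Let $U=e_i$ and $U'=e_{i'}$ be two independent uniform leaves of $\tau$, and set $s_n=i/(n+1)$ and $t_n=i'/(n+1)$.

\begin{lemma}\label{two}
For all $\eta>0$,
\[
\lim_{\eps\to0}\ \limsup_{n\to\infty}\ \P\Big(\big|\delta_n(s_n,t_n)-mL^\eps_{X_n}(s_n,t_n)-bT^\eps_{X_n}(s_n,t_n)\big|>\eta\Big)=0.
\]
\end{lemma}

\begin{proof}
With high probability, $U\ne U'$. Let $a$ be their last common ancestor, and let $u,u'$ be the children of $a$ that lead to them. By Lemma~\ref{add} $(i)$ and $(ii)$, up to an error bounded by an absolute constant,
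\begin{equation}\label{split}
\sigma\delta_n(s_n,t_n)\approx\big[\delta(e_0,U)-\delta(e_0,u)\big]+\big[\delta(e_0,U')-\delta(e_0,u')\big]+\delta(u,u').
\end{equation}
Proposition~\ref{key} is uniform along the spine, so it applies to both brackets. It replaces the first one with a sum over the strict ancestors $c$ of $U$ that are not ancestors of $U'$. In this sum, a small $c$ contributes $b\,r(c,U)$ and a big $c$ contributes $m\varphi\big(r(c,U),k(c)-1-r(c,U)\big)$. The same holds for the second bracket.

Let $q=|r(a,U)-r(a,U')|$. If $a$ is small, then $\delta(u,u')$ and $q$ are both at most $\eps\sigma$. Suppose that $a$ is big. By Lemma~\ref{add} $(iii)$, $\delta(u,u')=\varphi(A,B)$, where $A$ is the weight of the $q-1$ children between $u$ and $u'$. The number $B$ is the weight of the $k(a)-q-1$ other siblings of $u$ and $u'$, plus a term at most $1$ for the edge $a$. All these children carry trees grafted on the spine of $U$, and they form at most three intervals of the list of these trees. So \eqref{intervals} gives $\delta(u,u')=m\varphi(q,k(a)-q)+o_\P(\sigma)$.

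We now translate these sums with \eqref{dict}. The strict ancestors of $a$ contribute to neither $L^\eps_{X_n}(s_n,t_n)$ nor $T^\eps_{X_n}(s_n,t_n)$. Since $\eps$ is not one of the $\theta_i$, the big faces are exactly the jumps of $X_n$ of size at least $\eps$ when $n$ is large. There are at most $2/\eps^2$ of them, so their total contribution to \eqref{split} is $m\sigma L^\eps_{X_n}(s_n,t_n)+o_\P(\sigma)$. Since $\dT_{X_n}=0$, we have
\[
T^\eps_{X_n}(s_n,t_n)=\sum_{r:\Delta_r<\eps}|x_r^{s_n}-x_r^{t_n}|.
\]
Thus the small faces contribute $b\sigma T^\eps_{X_n}(s_n,t_n)$, up to an error of at most $(1+b)\eps\sigma$ that comes from $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The sequence $(k(e_i))_{0\le i\le n}$ is a cyclic shift of a uniform ordering of its terms. Inequality \eqref{doob} holds for a uniform ordering of any finite set, and we apply it to each half of this ordering. It shows that, uniformly over the intervals $I$ of indices, the number of leaves in $I$ is $\lambda\#I/(n+1)+O_\P(\sqrt n)$. Since $\lambda\ge n/2$, the conditional law of $s_n$ given $\tau$ converges in probability to the Lebesgue measure.

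By \eqref{Xn} and Lemma~\ref{tight}, any subsequence has a further subsequence along which
\[
(X_n,d_n,R_n,s_n,t_n)\xrightarrow{\ d\ }(X,d',R',s,t).
\]
Here $d'$ and $R'$ are continuous, and $s,t$ are independent, uniform, and independent of $(X,d',R')$. By Skorokhod's theorem, we may assume that the convergence is almost sure.

Almost surely, $X$ is continuous at $s$ and $t$, and it has no jump of size exactly $\eps$. The finitely many jumps of $X_n$ of size at least $\eps$ converge to those of $X$, together with their times and the associated quantities $x_r^{s_n}$ and $x_r^{t_n}$. So $L^\eps_{X_n}(s_n,t_n)\to L^\eps_X(s,t)$ and $T^\eps_{X_n}(s_n,t_n)\to T^\eps_X(s,t)$. Letting $\eps\to0$, we deduce from Lemma~\ref{two} and \eqref{trunc} that
\[
d'(s,t)=d_\infty(s,t)\quad\text{ and }\quad R'(s,t)=R_\infty(s,t)\qquad\text{almost surely.}
\]
By Fubini's theorem and (K1), $d'=d_\infty$ and $R'=R_\infty$ almost surely. This proves the first assertion.

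Uniform convergence of pseudo-distances on $[0,1]$ implies pointed GHP convergence of the quotient spaces, equipped with the images of the Lebesgue measure \cite[Lemma 4.3]{Kha}. Every vertex of $D_n$ is within distance $1$ of some $y(e_i)$. The degree-biased measure is the law of a uniform end of a uniform edge, so it is within Prokhorov distance $1/\sigma$ of the image of the Lebesgue measure. This settles the case of that measure. Finally, $e\mapsto y(e)$ is a bijection from the leaves onto all vertices but one. So the first paragraph and Lemma~\ref{tight} settle the case of the uniform measure.
\end{proof}

\section{Probabilistic applications}\label{sec:app}

\subsection{Invariance principle for the random walk}

Following Kigami~\cite{Kig}, a \emph{resistance metric} is a metric whose restriction to each finite set is the effective resistance of some network on that set. A compact space with a resistance metric and a finite measure of full support carries a canonical Markov process. On a finite network with conductances $c(x,x')$ and measure $\pi$, this process jumps from $x$ to $x'$ at rate $c(x,x')/\pi(x)$.

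We use the following theorem of Croydon~\cite[Theorems 1.2 and 7.1]{Cro18}. Suppose that such spaces converge to another such space in the pointed GHP sense, inside a common compact metric space. Then the laws of their processes, started at the roots, converge weakly for the Skorokhod topology.

\begin{proof}[Proof of Theorem~\ref{walk}]
Choose a coupling in which the convergence of Theorem~\ref{main} is almost sure. Fix finitely many distinct points of $\mathscr V_X$ and times that represent them. For large $n$, the corresponding vertices of $D_n$ are distinct. The restriction of $\sigma^{-1}R$ to these vertices is the effective resistance of a network on them. Each conductance of this network is at most the inverse of the resistance between its two ends, so these conductances are bounded. We can thus extract a limiting network. Effective conductance is a continuous function of the conductances, by Dirichlet's principle. So the limiting network has effective resistance $R_\infty$, and $R_\infty$ is a resistance metric.

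The space $\mathscr V_X$ is compact and its measure has full support, by (K1). Hence Croydon's theorem applies to $(D_n,\sigma^{-1}R)$ with the degree-biased measure. The conductances are $\sigma$ and the measure is $\pi(x)=\deg(x)/(2n+2)$. So the associated process is the simple random walk run by a Poisson clock of rate $(2n+2)\sigma$. Its jumps have size at most $1/\sigma$, so $Y$ is continuous and the convergence is locally uniform. The law of large numbers for the clock gives the statement in discrete time.
\end{proof}

\subsection{Boltzmann dissections}

\begin{proof}[Proof of Corollary~\ref{boltz}]
Given its list of degrees, $D^\mu_\lambda$ is uniform. We claim the following about this random list as $\lambda\to\infty$.
\begin{enumerate}
\item[$(a)$] The last two convergences of \eqref{H} hold in probability with $p=\mu$.
\item[$(b)$] The ratio $\sigma/a_\lambda$ is tight in $(0,\infty)$.
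\item[$(c)$] If $\Sigma^2<\infty$, then $\sigma^2/n\to\Sigma^2$ and $k_1/\sigma\to0$ in probability. Otherwise, $n/\sigma^2\to0$ in probability.
\end{enumerate}
The argument is standard; compare with \cite{Kor12,Mar1}. Cut the sequence $(k(e_i))$ after each zero, which produces $\lambda$ words. If an i.i.d.\ sequence with law $\mu$ is cut in the same way, the words are i.i.d. The sum of $k-1$ over the letters $k$ of a word is then at least $-1$, is centered, and is attracted to the same stable law, with a normalization of order $a_\lambda$. By the cycle lemma, our $\lambda$ words are, up to a cyclic shift, i.i.d.\ words conditioned on having total sum $-1$. By the local limit theorem, the first half of these words has a bounded density with respect to its unconditioned law, and so does the second half.

It is therefore enough to check the analogues of $(a)$--$(c)$ for about $\lambda/2$ unconditioned words. Point $(a)$ is the law of large numbers. Point $(b)$ holds because $a_\lambda^{-2}\sum k(k-1)$, summed over the letters, converges in law to a positive random variable. This limit is a constant if $\alpha=2$, and it is $\alpha/2$-stable otherwise. If $\Sigma^2<\infty$, then $(c)$ follows from the law of large numbers for $k(k-1)$ and from $\mu([\eta\sqrt\lambda,\infty))=o(1/\lambda)$ for each $\eta>0$. If $\Sigma^2=\infty$, it follows from $(a)$, $(b)$ and $\lambda=o(a_\lambda^2)$.

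From any subsequence, we can now extract another one along which $\sigma/a_\lambda$ and the ratios in \eqref{H} converge jointly in law. We make this convergence almost sure and we apply Theorem~\ref{main} given the degrees. By $(a)$ and $(c)$, the constants $m_\delta$ and $b_\delta$ are deterministic. Namely, $b_\delta=2v_\delta/\Sigma^2$ if $\Sigma^2<\infty$, and $b_\delta=2\gamma_\delta m_\delta$ otherwise.

The maps $f\mapsto L^\delta_f$ and $f\mapsto\dT_f$ are homogeneous of degree one. So $a_\lambda^{-1}\delta$ converges to $m_\delta L^\delta_f+b_\delta\dT_f$, where $f$ is the limit of $a_\lambda^{-1}F((n+1)\,\cdot)$. This $f$ has the law of $X^{(\alpha)}$. If $\alpha=2$, then $f$ is continuous and $L^\delta_f=0$. If $\alpha<2$, then $Jf=f$ by \cite[Corollary 3.4]{CK} or \cite[Proposition 6.3]{Kha}, and so $\dT_f=0$ by (K2). This proves $(i)$--$(iii)$. The proof of Theorem~\ref{walk} then applies with $a_\lambda$ in place of $\sigma$, and $n/\lambda\to1/\mu_0$ by $(a)$.
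\end{proof}

\begin{remark}
The uniform triangulation of a polygon corresponds to $\mu_0=\mu_2=1/2$, for which $\Sigma^2=1$ and $v_d=1/3$. Corollary~\ref{boltz} shows that the walk on it converges to Brownian motion on the CRT at the time scale $\lambda^{3/2}$. If one adds a single face of degree proportional to $\sqrt\lambda$, then Theorem~\ref{main} applies with $\theta_0,\theta_1>0$ and $\nu=\theta_0^2$, so that $b_d=2/3$. The limit is then a circle on which Brownian trees are grafted.
\end{remark}

\begin{thebibliography}{99}

\bibitem{FF} L.~Addario-Berry, A.~Blanc-Renaudie, S.~Donderwinkel, M.~Maazoun and J.~B.~Martin. The Foata--Fuchs proof of Cayley's formula, and its probabilistic uses. \emph{Electron. Commun. Probab.} 28 (2023).

\bibitem{AD} L.~Addario-Berry and S.~Donderwinkel. Random trees have height $O(\sqrt n)$. \emph{Ann. Probab.} 52 (2024).

\bibitem{Ald} D.~Aldous. Triangulating the circle, at random. \emph{Amer. Math. Monthly} 101 (1994).

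\bibitem{Arc} E.~Archer. Brownian motion on stable looptrees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).

\bibitem{AC} E.~Archer and D.~A.~Croydon. Scaling limit of critical percolation clusters on hyperbolic random half-planar triangulations and the associated random walks. arXiv:2311.11993.

\bibitem{BHT} G.~Berzunza Ojeda, C.~Holmgren and P.~Th\'evenin. Convergence of trees with a given degree sequence and of their associated laminations. Preprint (2021).

\bibitem{BR} A.~Blanc-Renaudie. Looptree, Fennec, and Snake of ICRT. arXiv:2203.10891.

\bibitem{CP} M.~Camarri and J.~Pitman. Limit distributions and random trees derived from the birthday problem with unequal probabilities. \emph{Electron. J. Probab.} 5 (2000).

\bibitem{Cro08} D.~A.~Croydon. Convergence of simple random walks on random discrete trees to Brownian motion on the continuum random tree. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008).

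\bibitem{Cro18} D.~A.~Croydon. Scaling limits of stochastic processes associated with resistance forms. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).

\bibitem{CHK} N.~Curien, B.~Haas and I.~Kortchemski. The CRT is the scaling limit of random dissections. \emph{Random Structures Algorithms} 47 (2015).

\bibitem{CK} N.~Curien and I.~Kortchemski. Random stable looptrees. \emph{Electron. J. Probab.} 19 (2014).

\bibitem{Kal} O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

\bibitem{Kha} R.~Khanfir. Convergences of looptrees coded by excursions. arXiv preprint (2022).

\bibitem{Kig} J.~Kigami. \emph{Analysis on Fractals}. Cambridge University Press, 2001.

\bibitem{Kni} F.~B.~Knight. The uniform law for exchangeable and L\'evy process bridges. \emph{Ast\'erisque} 236 (1996).

\bibitem{Kor12} I.~Kortchemski. Invariance principles for Galton--Watson trees conditioned on the number of leaves. \emph{Stochastic Process. Appl.} 122 (2012).

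\bibitem{Kor14} I.~Kortchemski. Random stable laminations of the disk. \emph{Ann. Probab.} 42 (2014).

\bibitem{KR} I.~Kortchemski and L.~Richier. The boundary of random planar maps via looptrees. \emph{Ann. Fac. Sci. Toulouse Math.} 29 (2020).

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Mar1} C.~Marzouk. On scaling limits of random trees and maps with a prescribed degree sequence. \emph{Ann. H. Lebesgue} 5 (2022).

\bibitem{Mar2} C.~Marzouk. Scaling limits of random looptrees and bipartite plane maps with prescribed large faces. arXiv:2202.08666.

\end{thebibliography}

\end{document}
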